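\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{ex}[thm]{EXAMPLE}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\mM}{\mathbb M}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Homeo}{\operatorname{Homeo}}

\begin{document}

\title{Cobordism of matchbox manifolds and invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify matchbox manifolds up to cobordism in every dimension. Without a measure, every closed smooth matchbox manifold with Cantor transversals is the boundary of a minimal one; this extends a theorem of Sullivan in dimension one. With a good transverse invariant measure taking values in a group $G$, the oriented cobordism group is the ordinary homology group $H_d(BSO;G)$, and the same holds for any oriented stable tangential structure and for a whole simplex of measures at once. Thus Pontryagin and Stiefel--Whitney numbers are complete invariants, but the Wu relations and integrality theorems for manifolds disappear. As applications, every repetitive aperiodic tiling space of finite local complexity bounds a minimal matchbox manifold with the same invariant measures, and a measurable lamination of bounded geometry with a non-atomic measure bounds exactly when its Pontryagin numbers vanish. The key step is to show that the group of homeomorphisms of a Cantor set preserving a good measure is acyclic.
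\end{abstract}

\section{Introduction}

A compact space locally modelled on the product of $\mR^d$ and a Cantor set is called a \emph{matchbox manifold}, or a solenoidal manifold. Tiling spaces and inverse limits of towers of finite coverings are the standard examples. An oriented matchbox manifold has no preferred fundamental class, but each transverse invariant measure supplies one, as in Sullivan's theory of foliation cycles \cite{Su76}. Clark \& Hunton \cite{CH} make this concrete. They construct a topological invariant, the homology core, from the top homology of approximating complexes, and for many suspensions they identify its positive part with the cone of invariant measures.

For closed manifolds, the fundamental class gives characteristic numbers, and these classify manifolds up to cobordism \cite{Th}. In this paper we find the corresponding classification for matchbox manifolds. Let $G$ be a countable dense subgroup of $\mR$. Consider matchbox manifolds with a transverse invariant measure which is good in the sense of Akin \cite{Ak} and whose values on clopen sets generate $G$. Let $B\to BSO$ be any stable tangential structure. Our main result, Theorem \ref{main}, says that the fundamental class gives an isomorphism
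\[
\Omega_d^B(G)\;\cong\;H_d(B;G)
\]
from the cobordism group to ordinary homology, for every $d\geq0$. We prove this more generally for a family of measures indexed by a Choquet simplex. The empty simplex is allowed, and gives the case in which there is no measure at all.

The answer is not the classical cobordism group tensored with $G$. Every homology class, torsion classes included, is carried by a framed matchbox manifold which is unique up to cobordism, so Steenrod's realisation problem has no obstructions here. When $G\neq2G$ there are oriented matchbox surfaces of odd Euler characteristic. The theorem also settles when a given space is a boundary. Without measures it always is, Corollary \ref{bounds}, and a tiling space bounds in such a way that all its invariant measures extend, Theorem \ref{tiling}.

The calculations we know of in the literature stop at dimension one. Sullivan \cite{Su14} proved that every oriented one-dimensional solenoidal manifold bounds, by writing a homeomorphism of the Cantor set as a product of commutators; see also Verjovsky \cite{Ve}. Berm\'udez \cite{Be} introduced cobordism groups of measurable laminations, computed them in dimensions $0$ and $1$, and showed that Pontryagin numbers map the group in dimension $4n$ onto a real vector space of the expected dimension. Theorem \ref{measurable} shows, for laminations of bounded geometry with non-atomic measures, that there are no further invariants. Mu\~noz \& P\'erez-Marco \cite{MP} realised real homology classes by measured solenoids, which is related to the surjectivity in our theorem.

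The proof has two parts. The geometric part is a Pontryagin--Thom construction with values in a $\G$--space in the sense of Segal \cite{Se}; Li \cite{Li} has used spectra of this kind to study topological full groups. The algebraic part, Theorem \ref{acyclic}, shows that the group of homeomorphisms preserving a good measure has the homology of a point. For the group of all homeomorphisms of the Cantor set this is due to Sergiescu \& Tsuboi \cite{ST}. The usual proofs of acyclicity make infinitely many copies of a given action, which a finite invariant measure forbids. We use instead complexes of generic tuples, a device familiar from the homology of linear groups \cite{Sus}, with genericity understood in the sense of Baire category as in \cite{HHLS,KR}. Fra\"iss\'e theory has been applied to good measures before \cite{Me,DKMN}, and it is known that their automorphism groups need not have even a dense conjugacy class \cite{DKMN}. Our way round this is to carry out an induction over a larger family of groups.

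Section \ref{back} fixes the class of measures and spaces, and Section \ref{orient} defines the fundamental class and states the main theorem. Section \ref{groups} proves acyclicity, and Section \ref{cob} deduces the main theorem. Section \ref{examp} contains the applications, together with an example showing that some hypothesis such as goodness is needed in the topological category.

\section{Background}\label{back}

Throughout, $\Delta$ is a metrisable Choquet simplex, $\Aff(\Delta)$ is the space of continuous affine functions on it, and $G$ is a countable, uniformly dense subgroup of $\Aff(\Delta)$. We write $g>0$, and call $g$ \emph{positive}, if $g$ is strictly positive at every point of $\Delta$. If $\Delta$ is a point, $G$ is a dense subgroup of $\mR$. If $\Delta$ is empty, then $G=0$ and its one element counts as positive.

\begin{lemma}\label{riesz}
\emph{(i)} Suppose a finite family of non-negative elements of $\Aff(\Delta)$ solves a homogeneous linear system with integer coefficients. Then it is a finite sum $\sum a_iv_i$, where $a_i\geq0$ lies in $\Aff(\Delta)$ and $v_i$ is a non-negative integer solution.

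\emph{(ii)} Two non-empty finite families of positive elements with the same sum are the row and column sums of a matrix with positive entries. If the families lie in $G$, the entries can be taken in $G$.
\end{lemma}

\begin{proof}
With its pointwise order, $\Aff(\Delta)$ is an unperforated Riesz group, and so is a direct limit of groups $\mZ^k$ with their standard orders \cite{EHS}. The family and the finitely many equations lift to some $\mZ^k$, which gives (i).

For (ii), subtract the row and column sums of the matrix with constant entry $\epsilon$, where $\epsilon>0$ is small. Part (i) reduces the remaining problem to non-negative integers, where it is clear, and we then add $\epsilon$ back to each entry. If the families lie in $G$, there is also a $G$--valued matrix with the required sums. The two matrices differ by an $\Aff(\Delta)$--combination of integer matrices with zero row and column sums, and we approximate its coefficients by elements of $G$.
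\end{proof}

\begin{defn}
A \emph{good space} is either empty or a Cantor set $T$ with a finitely additive $G$--valued function $\mu$ on its clopen sets such that, for each non-empty clopen $U$,
\begin{itemize}
\item[(i)] $\mu(U)>0$, and
\item[(ii)] if $\mu(U)=g+g'$ with $g,g'$ positive elements of $G$, then $U$ is the disjoint union of two non-empty clopen sets of measures $g$ and $g'$.
\end{itemize}
The \emph{mass} of $T$ is $\mu(T)$, and $\Homeo(T,\mu)$ is the group of homeomorphisms preserving $\mu$.
\end{defn}

Each point of $\Delta$ gives a Borel measure on $T$. When $\Delta$ is a point these are Akin's good measures, and when $\Delta$ is empty every Cantor set is good.

\begin{lemma}\label{good}
\emph{(i)} Clopen subsets and finite disjoint unions of good spaces are good.

\emph{(ii)} In the splitting of $U$ above, any prescribed point of $U$ can be placed in the part of measure $g$.

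\emph{(iii)} For each positive $m\in G$ there is a non-empty good space of mass $m$. It is unique up to isomorphism and has a minimal measure preserving homeomorphism.
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{riesz}(ii). For (ii), suppose the point lies in the part of measure $g'$. By density of $G$ we can split that part into pieces of measure less than $g$. Exchange the piece containing the point with a subset of equal measure in the other part.

Uniqueness in (iii) is the usual back and forth argument on clopen partitions. Existence is clear if $\Delta$ is empty. Otherwise $G$, with its strict order and order unit $m$, is a non-cyclic simple dimension group, and so is the group $K^0$ of a Cantor minimal system \cite{HPS}. In such a group every element strictly between $0$ and $[1_U]$ is the class of a clopen subset of $U$, as one sees from Kakutani--Rokhlin partitions. Hence $U\mapsto[1_U]$ is good.
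\end{proof}

\begin{defn}
A \emph{$G$--lamination} of dimension $d$ is a separable metrisable space with charts $V\times T$, where $V$ is open in a half-space of $\mR^d$ and $T$ is good. The changes of chart must locally have the form $(x,t)\mapsto(\lambda(x,t),h(t))$, where $h$ preserves the measure and all the $x$--derivatives of $\lambda$ are continuous. A \emph{$G$--matchbox manifold} is a compact $G$--lamination. It is \emph{closed} if its boundary is empty, and \emph{minimal} if every leaf is dense.
\end{defn}

We do not assume connectedness, since we need disjoint unions. Tangent bundles, smoothness and transversality are always understood leafwise. Smooth partitions of unity, collars and tubular neighbourhoods are constructed as for manifolds; see \cite{MS} for calculus on foliated spaces.

\begin{lemma}\label{transv}
Let $s$ be a section, with compact zero set, of a vector bundle over a $G$--lamination $E$. After an arbitrarily small, compactly supported change, $s$ and $s|\partial E$ are smooth and transverse to zero near their zeros. The zero set is then a $G$--matchbox manifold whose normal bundle is the restriction of the given bundle. No change is needed near a closed set where $s$ already has these properties.
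\end{lemma}

\begin{proof}
Give the bundle a smooth structure, smooth $s$, and follow the usual chart by chart argument. In a chart $V\times T$, Sard's theorem gives for each $t$ a small constant perturbation which achieves transversality on a given compact part of $V\times\{t\}$. It also works on a clopen neighbourhood of $t$, and finitely many disjoint clopen sets of this kind cover $T$. The implicit function theorem with parameters provides charts for the zero set, with clopen subsets of $T$ as transversals.
\end{proof}

\section{Orientation and fundamental classes}\label{orient}

We use \v Cech cohomology. Let $E$ be an oriented $G$--lamination of dimension $d$ without boundary. For a chart we have $H^d_c(\mR^d\times T;\mZ)=C(T;\mZ)$, which maps to $G$ by integration. These maps agree on overlaps, since changes of chart preserve orientation and measure. As $E$ has covering dimension $d$, the Mayer--Vietoris sequence shows that they define a homomorphism $H^d_c(E;\mZ)\to G$. Reducing modulo $n$ gives
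\[
\int_E\colon H^d_c(E;\mZ/n)\longrightarrow G/nG\qquad(n\geq0).
\]
The group $H_c^d(E;\mZ/n)$ is generated by classes supported in charts. Checking on such classes shows that, up to signs depending only on dimensions, the integral is preserved by Thom isomorphisms and by the connecting map $H^d(\partial\cW)\to H^{d+1}_c(\cW\setminus\partial\cW)$ of a $G$--matchbox manifold $\cW$.

Now let $\cM$ be a closed oriented $G$--matchbox manifold of dimension $d$, and let $f$ map $\cM$ to a CW complex $B$. Up to homotopy, $f$ factors through a finite $d$--dimensional complex $X$, the nerve of a fine cover. Integration gives an element of $\hom(H^d(X;\mZ),G)=H_d(X;G)$, and its image $[\cM,f]\in H_d(B;G)$ satisfies
\begin{equation}\label{numbers}
\langle a,[\cM,f]\rangle=\int_\cM f^*a\qquad\text{for all }a\in H^d(B;\mZ/n),\ n\geq0.
\end{equation}
If $B$ is finite, these pairings separate the elements of $H_d(B;G)=H_d(B;\mZ)\otimes G$. Indeed, the projection of $H_d(B;\mZ)$ onto any cyclic summand is evaluation of such a class $a$. Passing to finite subcomplexes, we see that in general $[\cM,f]$ is independent of choices, and that it vanishes if $(\cM,f)$ is a boundary. This \emph{fundamental class} is the image of the top homology class determined by the measure, as in \cite[Section 5]{CH}.

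\begin{defn}
Let $B$ be a CW complex with a stable oriented vector bundle $\xi$. A \emph{$B$--structure} on $\cM$ is a map $f\colon\cM\to B$ together with a stable trivialisation of $T\cM\oplus f^*\xi$. We write $\Omega^B_d(G)$ for the group, under disjoint union, of closed $d$--dimensional $G$--matchbox manifolds with $B$--structure, modulo boundaries of $G$--matchbox manifolds with $B$--structure.
\end{defn}

Taking $B=BSO$ gives oriented cobordism, and taking $B$ to be a point gives framed cobordism.

\begin{thm}\label{main}
For all $G$, $B$ and $d\geq0$, the fundamental class is an isomorphism
\[
\Omega^B_d(G)\longrightarrow H_d(B;G).
\]
\end{thm}

\section{Homology of groups of measure preserving homeomorphisms}\label{groups}

In this section we show that $\Homeo(T,\mu)$ is acyclic. Homology of groups is that of the underlying discrete group, with integer coefficients. The argument rests on the following observation.

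\begin{lemma}\label{generic}
Let a group $\G$ act by homeomorphisms on a non-empty Polish space $\Xi$. Suppose that for each $p\geq0$ there is a comeagre orbit $O_p\subset\Xi^{p+1}$, with stabiliser $\G_p$. If $n\geq1$ and $H_q(\G_p)=0$ for all $p\geq1$ and $0<q<n$, then $H_n(\G_0)\to H_n(\G)$ is onto.
\end{lemma}

\begin{proof}
The preimage of $O_{p-1}$ under the omission of a coordinate is comeagre and invariant, so it contains $O_p$. Thus the groups $\mZ[O_p]$ form a chain complex augmented over $\mZ$. By the Kuratowski--Ulam theorem, $\{x:(x,\sigma)\in O_{p+1}\}$ is comeagre for some $\sigma\in O_p$, and by invariance for all of them. Any finite cycle can therefore be coned off, and the complex is a resolution of $\mZ$.

We obtain a spectral sequence $E^1_{p,q}=H_q(\G_p)\Rightarrow H_{p+q}(\G)$. On the row $q=0$ the differentials are alternately $0$ and the identity of $\mZ$, so $E^2_{p,0}=0$ for $p>0$. The only term of total degree $n$ that can survive is $E^1_{0,n}$.
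\end{proof}

To use the lemma inductively we need a family of groups which contains the stabilisers that arise. They will be automorphism groups of limits of decorated finite sets.

Let $\La$ be a finite, possibly empty, product of finitely generated free groups. By a \emph{finite quotient} $Q$ of $\La$ we mean a product of finite quotients of the factors, and we regard $Q$ as a $\La$--set by left translation. Every finite $\La$--set $Z$ is a $Q$--set for some such $Q$. We write $Z^L$ for the fixed set of a subgroup $L$, and push forward functions on finite sets by summing over fibres.

\begin{defn}
A \emph{weight functor} for $\La$ is a covariant functor $\Phi$ from finite $\La$--sets to countable abelian groups, taking disjoint unions to direct sums, together with a natural homomorphism $w\mapsto|w|$ from $\Phi(Z)$ to the invariant $G$--valued functions on $Z$. We require this homomorphism to be onto when $Z$ is a finite quotient. The functor is \emph{free} if $\Phi(Z)=\bigoplus_i\mZ[Z^{L_i}]$ for some countable family of subgroups $L_i$ of finite index.
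\end{defn}

\begin{defn}
Let $N$ be a normal subgroup of $\La$. An \emph{$N$--gauge} on a finite $\La$--set $Z$ consists of a marked point of $Z^\La$ and, for each subgroup $L\leq N$, a rational probability measure $\nu_L$ with support exactly $Z^L$. We require that $g_*\nu_L=\nu_{gLg^{-1}}$ for $g\in\La$, and that $\nu_L$ depends only on the image of $L$ in some fixed finite quotient of $\La$.
\end{defn}

\begin{defn}
A \emph{type} $\ft$ consists of a group $\La$, a weight functor $\Phi$, an element $w_0\in\Phi(\mathrm{pt})$ with $|w_0|>0$, and a finite list of normal subgroups of $\La$, which may be empty or have repetitions.

A \emph{finite structure} of type $\ft$ is a finite $\La$--set $Z$ with $Z^\La\neq\emptyset$, equipped with a gauge for each subgroup in the list and with a weight $w\in\Phi(Z)$ which maps to $w_0$ and has $|w|$ everywhere positive.

An \emph{embedding} of $Z$ in $Y$ is a pair of $\La$--maps $\pi\colon Y\to Z$ and $s\colon Z\to Y$ such that $\pi s=\mathrm{id}$ and $\pi$ carries the weight and gauges of $Y$ to those of $Z$.
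\end{defn}

No condition relates $s$ to the weights or gauges. The next lemma lets us find weights in two steps: first solve the linear constraints with no regard to sign, and then solve them positively over $\Aff(\Delta)$.

\begin{lemma}\label{perturb}
Let $\pi_i\colon Y\to Z_i$ be finitely many maps of finite $\La$--sets, and let a group $F$ act on $Y$ by $\La$--maps. Let $w\in\Phi(Y)$ be $F$--invariant. Suppose $\lambda\colon Y\to\Aff(\Delta)$ is positive and $\La\times F$--invariant, with $\pi_{i*}\lambda=\pi_{i*}|w|$ for all $i$. Then there is an $F$--invariant $w'\in\Phi(Y)$ with $|w'|$ positive and $\pi_{i*}w'=\pi_{i*}w$ for all $i$.
\end{lemma}

\begin{proof}
Write $\lambda-|w|=\sum_ja_j\kappa_j$, where $a_j\in\Aff(\Delta)$ and the $\kappa_j$ are $\La\times F$--invariant integer functions killed by every $\pi_{i*}$. Let $Q$ be a finite quotient through which $\La$ acts on $Y$. Choose $g_j\in G$ with $|Q|g_j$ close to $a_j$, and $b_j\in\Phi(Q)$ with $|b_j|$ constantly equal to $g_j$. With $e_y\colon Q\to Y$ the orbit map of $y$, put
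\[
w'=w+\sum_j\sum_{y\in Y}\kappa_j(y)\,(e_y)_*b_j .
\]
This is $F$--invariant. Since $\pi_ie_y$ depends only on $\pi_i(y)$, the added term is killed by $\pi_{i*}$. Finally $|w'|=|w|+\sum_j|Q|g_j\kappa_j$ is close to $\lambda$, and so is positive.
\end{proof}

\begin{lemma}\label{amalg}
Any two embeddings $A\to Z_1$ and $A\to Z_2$ of finite structures can be completed to a commutative square of embeddings.
\end{lemma}

\begin{proof}
Let the embeddings be $(\pi_i,s_i)$, and let the weights be $w_A,w_1,w_2$. Take $Y=Z_1\times_AZ_2$ with its two projections and the sections
\[
t_1(z)=(z,s_2\pi_1z),\qquad t_2(z)=(s_1\pi_2z,z).
\]
Then $t_1s_1=t_2s_2$. For each gauge, mark the pair of marked points and put $\nu_L(z_1,z_2)=\nu_L(z_1)\nu_L(z_2)/\nu_L(\pi_1z_1)$ on $Y^L$. The element
\[
t_{1*}w_1+t_{2*}w_2-(t_1s_1)_*w_A\in\Phi(Y)
\]
projects to $w_1$ and to $w_2$. Applying Lemma \ref{riesz}(ii) over each point of $A$ and averaging gives a positive invariant $\lambda$ which projects to $|w_1|$ and $|w_2|$. Now apply Lemma \ref{perturb}.
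\end{proof}

There are countably many finite structures of type $\ft$ up to isomorphism, and the one point structure embeds in each of them. So Fra\"iss\'e's theorem applies, in its form for categories of embeddings \cite{DG,Ku}. It gives a union $\mM_\ft$ of a sequence of finite structures with the \emph{extension property}: for each embedding $A\to Y$ of finite structures, every embedding of $A$ in $\mM_\ft$ extends to $Y$. This property determines the union up to isomorphism, and every isomorphism between finite substructures of $\mM_\ft$ extends to an automorphism.

Concretely, the union of a sequence $Z_n$ consists of the profinite $\La$--set $\varprojlim Z_n$, its countable dense subset $\varinjlim Z_n$, and the weights and gauges on its finite factors. A finite substructure is an invariant clopen partition together with an invariant choice of one point of the dense subset in each piece. We write $\G_\ft$ for the automorphism group of $\mM_\ft$. It is a Polish group, in which a basic open set consists of the extensions of an isomorphism between finite substructures.

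Call a type \emph{free} if its weight functor is free and its list of subgroups includes $\La$. We first reduce to free types.

\begin{prop}\label{expand}
For each type $\ft$ there are types $\ft_0,\ft_1,\dots$, with $\ft_0$ free, and an action of $\G_\ft$ on a non-empty Polish space $\Xi$ such that $\Xi^{p+1}$ has a comeagre orbit with stabiliser isomorphic to $\G_{\ft_p}$ for every $p$.
\end{prop}

\begin{proof}
Put $P(Z)=\bigoplus_{(L,b)}\mZ[Z^L]$, where $L$ runs over the subgroups of finite index and $b$ over $\Phi(\La/L)$. Send the generator $z\in Z^L$ of the summand $(L,b)$ to the image of $b$ under $gL\mapsto gz$. This is a natural surjection $P\to\Phi$, since $\Phi$ is additive over orbits, and it makes $P$ a free weight functor. Fix a lift $u_0\in P(\mathrm{pt})$ of $w_0$. The type $\ft_p$ has as its weight functor the fibre product of $p+1$ copies of $P$ over $\Phi$, with the element $(u_0,\dots,u_0)$. Its list is that of $\ft$ with $p+1$ copies of $\La$ added.

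Let $(\pi,s)$ be an embedding of $Z$ in $Y$ of type $\ft$. Every expansion of $Z$ to type $\ft_0$ extends to $Y$. To see this, let $u_Z$ be the given lift of the weight of $Z$, take any lift $u$ of the weight of $Y$, and replace it by $u+s_*(u_Z-\pi_*u)$. For the new gauge, mark the image under $s$ of the marked point, and spread $\nu_L$ uniformly over the fibres of the surjection $Y^L\to Z^L$.

Let $\Xi$ be the space of expansions of $\mM_\ft$ to type $\ft_0$, that is, of compatible expansions of all its finite substructures. It is closed in a countable product of countable discrete sets. By the last paragraph it is non-empty, and each expansion of a finite substructure defines a non-empty basic open set. Moreover $\Xi^{p+1}$ is the space of expansions to type $\ft_p$.

Fix a finite substructure $A$ of $\mM_\ft$, an expansion $\widetilde A$ of it to type $\ft_p$, and an embedding $\widetilde A\to\widetilde Y$. Consider the points of $\Xi^{p+1}$ which either do not induce $\widetilde A$, or for which the inclusion of $\widetilde A$ extends to $\widetilde Y$. They form an open set. To see that it is dense, take an expansion $\widetilde Z$ of a finite substructure $Z\supset A$ which induces $\widetilde A$. Amalgamate $\widetilde Z$ and $\widetilde Y$ over $\widetilde A$, embed the underlying structure of type $\ft$ in $\mM_\ft$ over $Z$, and extend its expansion to all of $\mM_\ft$.

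There are countably many such conditions, so the expansions with the extension property are comeagre. They are all isomorphic to $\mM_{\ft_p}$. Hence they form one orbit of $\G_\ft$, with stabiliser $\G_{\ft_p}$.
\end{proof}

Free types have the extension property for partial automorphisms, first established for graphs by Hrushovski \cite{Hr}.

\begin{prop}\label{eppa}
Let $Z$ be a finite structure of free type. For $1\leq j\leq p$ let $(\pi_j,s_j)$ and $(\pi_j',s_j')$ be two embeddings of a finite structure $A_j$ in $Z$. Then there are an embedding $(q,t)$ of $Z$ in a finite structure $Y$, and automorphisms $f_j$ of $Y$, with
\[
\pi'_jqf_j=\pi_jq\qquad\text{and}\qquad f_jts_j=ts'_j .
\]
\end{prop}

\begin{proof}
Fix a finite quotient $Q$ through which the action on $Z$ and all its gauges factor. Let $F$ be the free group on $f_1,\dots,f_p$. A \emph{carrier} is a finite $Q\times F$--set $S$ with a $Q$--map $q\colon S\to Z$ such that $\pi'_jqf_j=\pi_jq$ for all $j$. Disjoint unions of carriers are carriers. For $L\leq Q$, call a function $v$ on $Z^L$ \emph{balanced} if $\pi_{j*}v=\pi'_{j*}v$ for all $j$. The measures $\nu_L$, the function $|w|$, the components of $w$, and the Dirac masses at the marked points are all balanced.

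Let $v$ be a balanced function on $Z^L$ with non-negative integer values. Take a set $S_0$ with a map $q$ to $Z^L$ having $v(z)$ points over $z$. As $v$ is balanced, there are permutations $f_j$ of $S_0$ with $\pi'_jqf_j=\pi_jq$. Then
\[
S(L,v)=Q/L\times S_0,\qquad q(gL,x)=g\,q(x),
\]
is a carrier. The indicator of $\{L\}\times S_0$ is an $F$--invariant function on $S(L,v)^L$ which pushes forward to $v$. For each $L$ the monoid of such functions $v$ is finitely generated, by Gordan's lemma. Let $S$ be the disjoint union of the $S(L,v)$, over all $L\leq Q$ and all $v$ in a finite generating set.

Since the type is free, there is a $\La$--gauge. A multiple of its measure $\nu_L$ is a balanced integer function which is strictly positive on $Z^L$. This has two consequences. First, every balanced integer function is a difference of non-negative ones, and so lifts to an $F$--invariant integer function on $S^L$. Second, above a point of $Z$ with stabiliser $L$ there is a point of $S$ with stabiliser $L$. Hence $q$ has a $Q$--equivariant section.

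Take a second copy $S^*$ of $S$, with such a section $t$. The map $f_j$ is an isomorphism from $(S^*,\pi_jq)$ to $(S^*,\pi'_jq)$ as $Q$--sets over $A_j$. These contain $ts_j(A_j)$ and $ts'_j(A_j)$ respectively, both isomorphic to $A_j$ over $A_j$. A finite $Q$--set over $A_j$ decomposes uniquely into transitive ones, so the complements are isomorphic too. We may therefore redefine $f_j$ on $S^*$ so that $f_jts_j=ts'_j$, and $S^*$ remains a carrier.

Let $Y$ be the disjoint union of $S$, $S^*$, and a one point carrier above each marked point of $Z$. These last points will be the marked points of $Y$. It remains to give $Y$ an $F$--invariant weight and $F$--invariant gauge measures lifting those of $Z$.

Let $v$ be a strictly positive balanced function on $Z^L$ with values in $\mQ$ or in $\Aff(\Delta)$. We claim that it lifts to a strictly positive $F$--invariant function on $Y^L$ with values in the same group. The push-forward $\kappa$ of the constant function $1$ on $Y^L$ is balanced. For small rational $\epsilon>0$, the function $v-\epsilon\kappa$ is non-negative and balanced, and so is a non-negative combination of our generators. For values in $\Aff(\Delta)$ this is Lemma \ref{riesz}(i). Lift the generators as above and add the constant $\epsilon$. This proves the claim.

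Apply the claim to the measures of each gauge, obtaining lifts $\nu'_L$, and replace $\nu'_L$ by the average of $g_*^{-1}\nu'_{gLg^{-1}}$ over $g\in Q$. This gives the gauges on $Y$. Apply it also to $|w|$, with $L$ trivial, and average over $Q$ to get a positive $\La\times F$--invariant lift $\lambda$ of $|w|$. As $\Phi$ is free, $w$ is a finite family of balanced integer functions on fixed sets, so it has an $F$--invariant lift to $\Phi(Y)$. Lemma \ref{perturb} now supplies the weight.
\end{proof}

\begin{prop}\label{ample}
Let $\ft$ be a free type. For every $p\geq1$, the action of $\G_\ft$ on $\G_\ft^p$ by simultaneous conjugation has a comeagre orbit, whose stabiliser is isomorphic to $\G_{\ft'}$ for some type $\ft'$.
\end{prop}

\begin{proof}
Let $F$ be free of rank $p$. Define $\ft'$ by the group $\La\times F$, the functor $Z\mapsto\Phi(Z)^F$, the element $w_0$, and the list of $\ft$, now regarded as normal subgroups of $\La\times F$. On a finite quotient $Q\times Q_F$ the functor has the value $\Phi(Q)$, embedded diagonally, so it is a weight functor. A finite structure of type $\ft'$ is exactly a finite structure of type $\ft$ with an action of $F$ by automorphisms; the marked point of a gauge provides the required fixed point.

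A point of $\G_\ft^p$ is an action of $F$ on $\mM_\ft$. By Proposition \ref{eppa} and the extension property, each non-empty open set contains all the extensions of some action on a finite substructure, and this substructure may be chosen to contain any given one. So for a comeagre set of actions, $\mM_\ft$ is a union of finite structures of type $\ft'$.

Next fix an action on a finite substructure $A$, and an embedding $A\to Y$ of type $\ft'$. The actions which either do not extend the given one, or for which the inclusion of $A$ extends equivariantly to $Y$, form an open set. For density, start from an action on a finite substructure $Z\supset A$ extending that on $A$. Amalgamate $Z$ and $Y$ over $A$ by Lemma \ref{amalg} for $\ft'$, embed the result in $\mM_\ft$ over $Z$, and extend the $p$ generators to automorphisms of $\mM_\ft$.

Thus a comeagre set of actions turn $\mM_\ft$ into a copy of $\mM_{\ft'}$. They form one conjugacy class, with centraliser $\G_{\ft'}$.
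\end{proof}

\begin{thm}\label{acyclic}
Every group $\G_\ft$ is acyclic. For every good space $(T,\mu)$, the group $\Homeo(T,\mu)$ is acyclic.
\end{thm}

\begin{proof}
We show by induction on $n\geq1$ that $H_n(\G_\ft)=0$ for all types at once. Assume the result in degrees $0<q<n$.

Suppose first that $\ft$ is free, and write $\G=\G_\ft$. Let $\G\times\G$ act on $\Xi=\G$ by $(a,b)g=agb^{-1}$. In the coordinates $(g_0,g_0^{-1}g_1,\dots,g_0^{-1}g_p)$ on $\Xi^{p+1}$, the orbits are the products of $\G$ with the simultaneous conjugacy classes in $\G^p$, and the stabilisers are isomorphic to the corresponding centralisers. By Proposition \ref{ample} and the inductive hypothesis, Lemma \ref{generic} applies. The stabiliser for $p=0$ is the diagonal, so the diagonal map $H_n(\G)\to H_n(\G\times\G)$ is onto. Composing with the two projections, we find that $x\mapsto(x,x)$ maps $H_n(\G)$ onto $H_n(\G)\oplus H_n(\G)$. Hence $H_n(\G)=0$.

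For a general type, Proposition \ref{expand} and Lemma \ref{generic} show that $H_n(\G_\ft)$ is a quotient of $H_n(\G_{\ft_0})$, which vanishes because $\ft_0$ is free. This completes the induction.

Now let $T$ be non-empty and good. Consider the type with $\La$ trivial, $\Phi(Z)$ the $G$--valued functions on $Z$, $|w|=w$, $w_0=\mu(T)$, and no gauges. For any countable dense $D\subset T$, the triple $(T,\mu,D)$ is a union of finite structures of this type. It has the extension property by Lemma \ref{good}(ii). So the stabiliser of $D$ in $\Homeo(T,\mu)$ is acyclic. Any cycle in the bar complex of $\Homeo(T,\mu)$ lies in a countable subgroup, which preserves some such $D$, and the cycle is therefore a boundary if its degree is positive.
\end{proof}

\section{Cobordism and invariant measures}\label{cob}

We now prove Theorem \ref{main}. Both groups in it commute with direct limits over finite subcomplexes and depend only on the homotopy type of $(B,\xi)$. So we may assume that $B$ is a compact smooth manifold with boundary and that $\xi$ is an oriented vector bundle of rank $k\geq1$, which we are free to stabilise. Put $N=d+k$. Triangulate the disc bundle $D$ of $\xi$ so that the sphere bundle $S$ is a subcomplex, and order the vertices. The Thom space $X=D/S$ is then a finite, connected, pointed simplicial set.

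For a finite pointed set $P$, let $\cC(P)$ be the following groupoid. An object is a good space, whose underlying space is a subset of a fixed Cantor set, with a locally constant \emph{label} map to $P\setminus\{*\}$. A morphism is a homeomorphism preserving measure and labels. A pointed map $P\to P'$ induces a functor, which composes the labels with the map and discards the points whose new label is $*$. Let $K(X)$ be the diagonal of the bisimplicial set obtained from the nerves of the groupoids $\cC(X_p)$.

Let $G[X]$ be the reduced simplicial abelian group of $X$ with coefficients in $G$, so that $\pi_NG[X]=\widetilde H_N(X;G)$. Recording the mass carried by each label gives a map $K(X)\to G[X]$.

\begin{prop}\label{doldthom}
The map $K(X)\to G[X]$ is a weak equivalence.
\end{prop}

\begin{proof}
Let $\Pi$ be the monoid of isomorphism classes of good spaces. By Lemma \ref{good} it consists of the positive elements of $G$ and an adjoined identity, so its group completion is $G$. Our map factors through the simplicial commutative monoid $\Pi[X]$, whose $p$--simplices are the components of $\cC(X_p)$. Each component is the classifying space of a finite product of groups $\Homeo(T,\mu)$, and so is acyclic by Theorem \ref{acyclic}. Therefore $K(X)\to\Pi[X]$ is a homology isomorphism.

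The monoid $\Pi[X]$ is connected, so the map to its group completion $G[X]$ is a weak equivalence \cite{Qu}. The functor $\cC(P\vee P)\to\cC(P)\times\cC(P)$ is an equivalence by Lemma \ref{good}(i). Hence $K(X\vee X)\simeq K(X)\times K(X)$, and the fold map makes $K(X)$ a connected $H$--space. A homology isomorphism between connected $H$--spaces is a weak equivalence.
\end{proof}

Next we turn maps into $K(X)$ into matchbox manifolds. Let $U$ be $S^N$ or $D^{N+1}$, with its standard smooth structure and stable framing, and with an ordered triangulation which need not be smooth. Let $c\colon U\to K(X)$ be simplicial. To a $p$--simplex $\sigma$ it assigns a string of isomorphisms in $\cC(X_p)$. Identifying the terms of the string, we get a good space $T_\sigma$ labelled by $p$--simplices of $D$, possibly degenerate, which do not lie in $S$. For a face $\tau$ of $\sigma$, the space $T_\tau$ is identified with the clopen subset of $T_\sigma$ on which the $\tau$--face of the label does not lie in $S$. These identifications preserve measure and are transitive. Put
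\[
E(c)=\coprod_\sigma\operatorname{int}\sigma\times T_\sigma
\]
as a set, and take as charts the evident injections of $\operatorname{St}(\tau)\times T_\tau$, where $\operatorname{St}(\tau)$ is the open star. Distinct points are separated either by their images in $U$ or by clopen subsets of some $T_\tau$. So $E(c)$ is a $G$--lamination, and its projection to $U$ is a local diffeomorphism on leaves.

Mapping each simplex linearly to its label defines a map $\phi\colon E(c)\to D\setminus S$. It is proper, because there are finitely many $\sigma$ and each $\sigma\times T_\sigma$ is compact. Identify $D\setminus S$ with the total space of $\xi$. Then $\phi$ is a map $f\colon E(c)\to B$ together with a section of $f^*\xi$ whose zero set is compact. By Lemma \ref{transv} we obtain a $G$--matchbox manifold $\cM(c)$ as the zero set of a perturbed section, with boundary lying over $\partial U$. The sum $T\cM(c)\oplus f^*\xi$ is the pull-back of $TU$, so $\cM(c)$ has a $B$--structure.

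\begin{lemma}\label{class}
If $U=S^N$, then $[\cM(c),f]$ is, up to a sign depending only on $d$ and $k$, the image of $[c]$ under
\[
\pi_NK(X)\cong\widetilde H_N(X;G)\cong H_d(B;G).
\]
\end{lemma}

\begin{proof}
The image of $[c]$ in $\widetilde H_N(X;G)$ is represented by the cycle
\[
\sum_{\dim\sigma=N}\pm\sum_x\mu\{t\in T_\sigma:t\text{ has label }x\}\;x,
\]
with signs given by the orientation of $U$. Let $u$ be a simplicial $N$--cocycle on $(D,S)$ with values in $\mZ/n$. Its pull-back to $E(c)$ is a sum of classes supported on the sets $\operatorname{int}\sigma\times T_\sigma$ with $\dim\sigma=N$. On the plaque through a point with label $x$, it is $\pm u(x)$ times the orientation class. So the value of $u$ on our cycle is $\int_{E(c)}\phi^*u$.

Now let $u$ be the image of $a\in H^d(B;\mZ/n)$ under the Thom isomorphism. Then $\phi^*u$ is the image of $f^*a$ under the Thom isomorphism for a tubular neighbourhood of $\cM(c)$. The integral is therefore $\pm\int_{\cM(c)}f^*a$, and the lemma follows from (\ref{numbers}).
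\end{proof}

\begin{lemma}\label{collapse}
Every closed $d$--dimensional $G$--matchbox manifold $\cM$ with a $B$--structure is cobordant to $\cM(c)$ for some simplicial map $c\colon S^N\to K(X)$, after stabilising $\xi$ and subdividing $D$.
\end{lemma}

\begin{proof}
Using a partition of unity, choose a leafwise immersion $\iota\colon\cM\to\mR^N$. After increasing $k$ and $N$, the $B$--structure identifies its normal bundle with $f^*\xi$. Let $E$ be the set of vectors $v$ of length less than $3$ in this bundle. For small $\epsilon$, the map $e(x,v)=\iota(x)+\epsilon v$ is a local diffeomorphism on the leaves of $E$. So $E$ is covered by charts $V\times T$ in which $e$ is projection to $V\subset\mR^N$. Let $\phi_0\colon E\to D$ be the bundle map on $\{|v|\leq1\}$, extended to $\{|v|\geq1\}$ by $v\mapsto v/|v|$. The zero set of $\phi_0$ is $\cM$, with its given $B$--structure.

Triangulate $S^N=\mR^N\cup\{\infty\}$ finely. By compactness, we can arrange that a lift of a vertex to $\{|v|\leq2\}$ extends uniquely to a lift of its closed star, that $|v|$ varies by less than $1/10$ on the lifted star, and that $\phi_0$ maps the lifted star into the open star of a vertex of $D$. The fibres of $e$ are zero-dimensional. Hence these vertices of $D$ can be chosen in a locally constant way on a compact open subset of each fibre containing the points with $|v|\leq3/2$.

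We obtain a simplicial approximation $\phi_1$ to $\phi_0$ on the lifted simplices which meet $\{|v|\leq5/4\}$. The straight line homotopy from $\phi_0$ to $\phi_1$ keeps the points with $|v|\geq1$ in $S$. Replace both triangulations by their barycentric subdivisions, and $\phi_1$ by the induced map of subdivisions, so that it preserves the order of vertices. This changes $\phi_1$ by a further homotopy of the same kind.

For a simplex $\sigma$, let $T_\sigma$ be the set of those lifts of $\sigma$ which $\phi_1$ does not map into $S$, labelled by their images. Evaluation at any vertex $y$ of $\sigma$ identifies $T_\sigma$ with a compact open subset $T_{\sigma,y}$ of $e^{-1}(y)$, so it is good. For each $y$, embed the union of the sets $T_{\sigma,y}$ in the fixed Cantor set. The strings
\[
T_{\sigma,y_0}\to T_{\sigma,y_1}\to\cdots\to T_{\sigma,y_p},\qquad\sigma=(y_0,\dots,y_p),
\]
then define a simplicial map $c\colon S^N\to K(X)$. By construction $E(c)$ is the open subset $\phi_1^{-1}(D\setminus S)$ of $E$, and $\phi=\phi_1$. Lemma \ref{transv}, applied to the homotopy from $\phi_0$ to $\phi_1$, gives the cobordism.
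\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By simplicial approximation for simplicial sets \cite{Ka}, every element of $\pi_NK(X)$ is represented by a simplicial map from an ordered triangulation of $S^N$. Such a map, if null-homotopic, extends to an ordered triangulation of $D^{N+1}$. The first fact, with Proposition \ref{doldthom} and Lemma \ref{class}, shows that every class in $H_d(B;G)$ is a fundamental class.

Suppose that $[\cM,f]=0$. By Lemma \ref{collapse} we may assume that $\cM=\cM(c)$. By Lemma \ref{class} and Proposition \ref{doldthom}, $c$ is null-homotopic, so it extends to a simplicial map $\bar c\colon D^{N+1}\to K(X)$. Then $\cM(\bar c)$ has boundary $\cM(c)$.
\end{proof}

\section{Applications and Examples}\label{examp}

We first show that nothing is lost by insisting on connected, and even minimal, spaces.

\begin{prop}\label{minimal}
Let $B$ be connected, and let $\cW$ be a non-empty $G$--matchbox manifold of dimension at least $2$ with a $B$--structure. Then $\cW$ is cobordant, relative to its boundary, to a minimal one.
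\end{prop}

\begin{proof}
By compactness, there are finitely many disjoint boxes of the form (disc)$\times T_i$ in the interior of $\cW$ which together meet every leaf. Let $T$ be the disjoint union of the $T_i$, and let $h$ be a minimal measure preserving homeomorphism of $T$, as in Lemma \ref{good}(iii). Choose disjoint subdiscs $D_0,D_1$ of the disc. For each $t\in T$, remove $D_0\times\{t\}$ and $D_1\times\{h(t)\}$ and join their boundaries by a tube, respecting orientations. Since $B$ is connected and $T$ is zero-dimensional, the $B$--structure can be made constant on the boxes, and it then extends over the trace of this surgery.

Removing the subdiscs does not disconnect any leaf. So each new leaf passes through the boxes along a full $h$--orbit, and is therefore dense.
\end{proof}

\begin{cor}\label{bounds}
Every non-empty closed smooth matchbox manifold of dimension $d\geq1$ with Cantor transversals is the boundary of a minimal one. Any orientation or stable framing can be extended.
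\end{cor}

\begin{proof}
Take $\Delta$ empty, so that $G=0$, and apply Theorem \ref{main} and Proposition \ref{minimal}. The orientation of $\xi$ was used in Section \ref{cob} only to identify $\widetilde H_N(X;G)$ and the fundamental class. When $G=0$ the space $K(X)$ is contractible for any $\xi$, so the argument also applies to $B=BO$.
\end{proof}

\begin{cor}\label{charnum}
Two closed oriented $G$--matchbox manifolds of the same dimension are cobordant if and only if they have the same Pontryagin numbers in $G$ and the same Stiefel--Whitney numbers in $G/2G$.
\end{cor}

\begin{proof}
The group $H_d(BSO;\mZ)$ is a sum of copies of $\mZ$ and $\mZ/2$, and the Pontryagin monomials span the rational cohomology. After tensoring with $G$, the Pontryagin numbers detect the first kind of summand and the Stiefel--Whitney numbers detect the second.
\end{proof}

\begin{ex}
Low dimensions and Steenrod's problem
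\end{ex}

For $d=0,1,2,3,4$ the oriented cobordism groups are
\[
G,\qquad0,\qquad G/2G,\qquad0,\qquad G\oplus G/2G .
\]
In dimension $2$ the invariant is the Euler number modulo $2G$. Thus if $G\neq2G$, there is a minimal oriented matchbox surface whose Euler number does not lie in $2G$. It cannot be cobordant to a Cantor bundle over a closed oriented surface. In dimension $4$ the Pontryagin number takes every value in $G$, whereas for closed manifolds it is divisible by $3$.

Taking $\xi$ trivial, Theorem \ref{main} says that for any CW complex $B$, each class in $H_d(B;G)$ is carried by a framed $G$--matchbox manifold, unique up to cobordism. For closed manifolds there are integral classes which are not carried even by an oriented manifold \cite{Th}.

\begin{ex}
Solenoids
\end{ex}

Let $M$ be a closed, connected, oriented smooth manifold, and let $\cM$ be the inverse limit of a tower of connected coverings of $M$ of degrees $n_i\to\infty$. The invariant probability measure on the fibre is good for $G=\bigcup_in_i^{-1}\mZ$. The characteristic numbers of $\cM$ are the images of those of $M$. So $\cM$ bounds an oriented $G$--matchbox manifold if and only if the Pontryagin numbers of $M$ vanish and either some $n_i$ is even or the Stiefel--Whitney numbers of $M$ vanish.

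For instance, let $M$ be the connected sum of $SU(3)/SO(3)$ and $S^1\times S^4$. The $2$--adic solenoid over $M$ bounds in this sense and the $3$--adic one does not, although by Corollary \ref{bounds} both bound once the measure is forgotten.

\begin{ex}
Tiling spaces
\end{ex}

Here the freedom to choose $\Delta$ lets us treat all the invariant measures at once.

\begin{thm}\label{tiling}
Let $\cM$ be the space of a repetitive aperiodic tiling of $\mR^d$ with finite translational local complexity. Then $\cM$ is the boundary of a minimal framed matchbox manifold $\cW$ such that restriction is a bijection from the transverse invariant measures of $\cW$ to those of $\cM$.
\end{thm}

\begin{proof}
By \cite{SW}, $\cM$ is homeomorphic to the suspension of a minimal $\mZ^d$--action on a Cantor set $Z$. Let $\Delta$ be the simplex of invariant probability measures and $G$ the image of $C(Z;\mZ)$ in $\Aff(\Delta)$. By \cite{GMPS} the action is orbit equivalent to a minimal homeomorphism of $Z$, which has the same invariant measures. So $G$ is the quotient of the group $K^0$ of this homeomorphism by its infinitesimals. It follows that $G$ is dense in $\Aff(\Delta)$ \cite{EHS,HPS}, and that the tautological $G$--valued measure on $Z$ is good, as in Lemma \ref{good}(iii).

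Every transversal of $\cM$ is locally identified with a clopen subset of $Z$, so $\cM$ is a $G$--matchbox manifold. The translation action frames it. Since $H_d(\mathrm{pt};G)=0$, it bounds a minimal framed $G$--matchbox manifold $\cW$. Evaluating at points of $\Delta$ and scaling extends each invariant measure to $\cW$. The extension is unique because every leaf of $\cW$ meets $\cM$.
\end{proof}

When \cite[Thm. 5.7]{CH} applies to $\cM$, the cone of invariant measures of $\cW$ is thus the positive homology core of its boundary.

\begin{ex}
Arbitrary invariant measures
\end{ex}

\begin{remark}{\em
Theorem \ref{main} has no direct analogue for arbitrary real measures, even in dimension $0$. Give the $2$--adic and $3$--adic integers their Haar probability measures, and suppose they were cobordant through a compact oriented one-dimensional lamination with an invariant measure. By finiteness of the measure, almost every leaf starting at the boundary is a compact arc. Holonomy along such an arc carries a small clopen set of measure $2^{-n}$ to a clopen set with measure in $\mZ[1/3]$, which is impossible.}
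\end{remark}

This local obstruction disappears in the measurable category. By a \emph{bounded measurable lamination} we mean a measurable lamination by Riemannian manifolds with uniformly bounded geometry, with a non-atomic transverse invariant measure of finite total volume, considered up to null saturated sets. Examples are the compact smooth foliated spaces with a non-atomic invariant measure, and the compact random manifolds of \cite{Be} which have a finite atlas and no atoms. Pontryagin numbers are defined by integrating Chern--Weil forms. They vanish on boundaries, and in dimension $4n$ they take all real values \cite{Be}.

\begin{thm}\label{measurable}
An oriented bounded measurable lamination without boundary is a boundary if and only if its Pontryagin numbers vanish. The cobordism group of such laminations in dimension $d$ is therefore $\Omega_d^{SO}\otimes\mR$.
\end{thm}

\begin{proof}
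It is enough to show that the lamination is isomorphic to a closed $G$--matchbox manifold for some countable $\mQ$--subspace $G\subset\mR$. For then $G/2G=0$, and Corollary \ref{charnum} applies.

Take $r>0$ with $10r$ less than the injectivity radius. Choose a measurable set $T$ which is maximal $r$--separated in each leaf, with a measurable oriented orthonormal frame at each point. Then $T$ has finite measure. The points of $T$ within distance $4r$ of $t\in T$ are enumerated by finitely many measure preserving partial bijections $\gamma_i$. The corresponding changes of normal coordinates $f_{i,t}$, restricted to the ball of radius $2r$, range over a relatively compact set in the $C^\infty$ topology.

By closing off countably many times, choose a countable algebra $\mathcal A$ of measurable subsets of $T$, modulo null sets, with the following properties.
\begin{itemize}
\item[(i)] It generates the measure algebra and is invariant under the $\gamma_i^{\pm1}$. It contains their domains, the sets where $\gamma_i\gamma_j=\gamma_l$, and a finite partition of $T$ into $4r$--separated sets.
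\item[(ii)] Each map $t\mapsto f_{i,t}$ is a uniform limit of $\mathcal A$--simple maps.
\item[(iii)] Let $G$ be the $\mQ$--span of the measures of sets in $\mathcal A$. If $U\in\mathcal A$ and $g\in G$ with $0<g<\mu(U)$, then $U$ has a subset in $\mathcal A$ of measure $g$.
\end{itemize}
The last can be arranged because there are no atoms.

The Stone space $T'$ of $\mathcal A$ is good, and is isomorphic to $T$ as a measure space. On it the $\gamma_i$ are homeomorphisms between clopen sets and the $f_{i,t}$ depend continuously on $t$. Use them to make identifications on the product of $T'$ with the open ball of radius $2r$. The cocycle identities persist by continuity, and the resulting equivalence relation is closed, so the quotient is a $G$--lamination. It is compact, since by continuity again it is covered by the closed balls of radius $r$. It agrees with the given lamination off a null saturated set.
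\end{proof}

\end{document}
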